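\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\setlist[enumerate]{font=\upshape}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\openproof}{\renewcommand{\qedsymbol}{$\square$}}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\Hom}{\mathrm{Hom}}
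\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sS}{\mathbf{s}\mathcal{S}}

\title{Subdivision and the classifying topos\\ for weak equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Low says that the weak equivalences of simplicial objects in Grothendieck toposes are classified by a presheaf topos. We give a short direct proof, in which the required weak equivalences of finite simplicial sets are written down as pushouts of barycentric subdivisions. No completeness theorem is used, and the finite accessibility of weak homotopy equivalences is obtained as a consequence instead of being assumed. The characterisation of local acyclic fibrations by a local lifting property also follows.
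\end{abstract}

\section*{Introduction}

Weak equivalences of simplicial presheaves are traditionally defined by means of sheaves of homotopy groups, as in \citep{Jardine:1987}. \citet{DI:2004} replaced this definition by a local lifting property up to homotopy, and \citet{Beke:2000} explained how Kan's $\Ex^\infty$ functor leads to an axiomatisation in geometric logic. \citet{Low:2014} then determined the classifying topos: it is $[\cK, \Set]$, where $\cK$ is the category whose objects are the weak homotopy equivalences of finite simplicial sets.

Low's proof has two parts. For simplicial sets, he invokes the theorem of \citet{RR:2015} that every weak homotopy equivalence is a filtered colimit of objects of $\cK$. That theorem rests on the fat small object argument; a second proof, due to \citet{BS:2015}, goes through model structures on ind-categories. To pass from sets to sheaves, he uses Barr's embedding theorem and shows that several auxiliary classifying toposes have enough points, by the theorems of Deligne and of Makkai and Reyes. (For theories of presheaf type in general, and their relation to set-based models, see \citealp{Beke:2004}.)

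In this paper, both parts are replaced by one construction. What has to be shown is that a commutative square from a morphism of finite simplicial sets to a weak equivalence $f$ factors, locally, through an object of $\cK$. We will see that such a factorisation can be read off from the solution of a \emph{single} homotopy lifting problem for $\Ex^\infty f$. Since these problems have local solutions, the argument is the same on every site. The sections are arranged as follows:
\begin{itemize}
\item In \S 1, we recall the definition of weak equivalence and spell it out on a site.
\item In \S 2, we construct the factorisations.
\item In \S 3, we deduce Low's theorem, and with it the theorem of Raptis and Rosick\'y for simplicial sets.
\item In \S 4, we give explicit axioms and characterise the local Kan fibrations that are local weak equivalences.
\end{itemize}
From homotopy theory we assume the elementary properties of anodyne extensions and Kan complexes, the left properness of the standard model structure on simplicial sets, and Kan's results on subdivision. From topos theory we assume Diaconescu's theorem and the comparison lemma. Nothing proved in \citep{Low:2014}, \citep{RR:2015} or \citep{BS:2015} is used. Proofs of quoted results end with $\square$.

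\subsection*{Acknowledgements}

The main theorem and the definitions in it are Low's. Lemma~\ref{lem:cells} is due to \citet[\S 3]{DI:2004}, and its proof is included for completeness. They also remark, after their Proposition~4.1, that subdivision is needed when the objects are not fibrant, and their Lemma~2.2 contains the finiteness argument used in Theorem~\ref{thm:trivial}. The use of a mapping cylinder together with left properness, to handle morphisms that are not injective, appears in \citep{RR:2015}. The topology in Lemma~\ref{lem:classify} is of a standard kind \citep[C2.2.18]{Johnstone:2002} and also occurs in Low's paper. The contribution of the present paper is Lemma~\ref{lem:key} and the resulting proof.

\section{Weak equivalences in a topos}

A simplicial set is \textbf{finite} if it has finitely many non-degenerate simplices. We regard morphisms of simplicial sets as objects of the arrow category $[\mathbf{2}, \sSet]$, and we call the morphisms of that category \textbf{squares}. Thus a square $(a, b) : u \to f$ is a pair with $f a = b u$. An arrow is \textbf{finite} if its domain and codomain are finite; these are the finitely presentable objects of $[\mathbf{2}, \sSet]$. Let $\cF$ be a small skeleton of the category of finite arrows, and let $\cK \subseteq \cF$ be the full subcategory of weak homotopy equivalences. We write $\partial_n$ for the inclusion $\partial \Delta^n \hookrightarrow \Delta^n$, where $n \ge 0$.

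\begin{dfn}
Let $i : A \hookrightarrow B$ be a monomorphism and let $g : X \to Y$ be a morphism of simplicial sets. A \textbf{homotopy lift} of a square $(a, b) : i \to g$ consists of a morphism $l : B \to X$ with $l i = a$ and a homotopy $h : B \times \Delta^1 \to Y$, relative to $A$, from $b$ to $g l$.
\end{dfn}

\begin{lem}
\label{lem:classical}
A morphism $g : X \to Y$ of Kan complexes is a weak homotopy equivalence if and only if every square $\partial_n \to g$ has a homotopy lift.
\end{lem}
\begin{proof} \openproof
This is classical; see Proposition~4.1 in \citep{DI:2004}. Theorem~\ref{thm:main} needs only the `only if' direction, which holds because homotopy lifts are the solutions of a lifting problem against the trivial Kan fibration $X \times_Y Y^{\Delta^1} \to Y$.
\end{proof}

\begin{thm}[Kan]
\label{thm:Kan}
Let $\sd \dashv \Ex$ be the subdivision adjunction on $\sSet$.
\begin{enumerate}[(i)]
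\item The functor $\sd$ preserves finite simplicial sets and monomorphisms.
\item The last vertex map $\lambda_Z : \sd\, Z \to Z$ is a natural weak homotopy equivalence, and its transpose $Z \to \Ex\, Z$ is a monomorphism.
\item The union $\Ex^\infty Z$ of the sequence $Z \to \Ex\, Z \to \Ex^2 Z \to \cdots$ is a Kan complex, and the inclusion $\eta : Z \to \Ex^\infty Z$ is a weak homotopy equivalence.
\end{enumerate}
\end{thm}
\begin{proof} \openproof
See \citep{Kan:1957}, \citep[Ch.~III, \S 4]{GJ}, or \citep[\S 3.1]{Cisinski:2019}.
\end{proof}

By the 2-out-of-3 property, $\sd$ and $\Ex^\infty$ preserve and reflect weak homotopy equivalences. In particular, the transpose of the inclusion $Z \to \Ex^m Z$, namely
\[
\lambda^m_Z = \lambda_Z \circ \sd(\lambda_Z) \circ \cdots \circ \sd^{m-1}(\lambda_Z) : \sd^m Z \to Z,
\]
is a natural weak homotopy equivalence.

Now let $\cS$ be a Grothendieck topos and let $f : X \to Y$ be a morphism in the category $\sS$ of simplicial objects in $\cS$. For a finite simplicial set $Z$ and a finite arrow $u$, define objects $\{Z, X\}$ and $\{u, f\}$ of $\cS$ by
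\[
\cS(T, \{Z, X\}) \cong \Hom(Z, \cS(T, X)),
\qquad
\cS(T, \{u, f\}) \cong \Hom(u, \cS(T, f)).
\]
They are finite limits of the objects $X_n$ and $Y_n$. Put $(\Ex\, X)_n = \{\sd\, \Delta^n, X\}$, and let $\Ex^\infty X$ be the colimit of $X \to \Ex\, X \to \Ex^2 X \to \cdots$. We say that $X$ is an \textbf{internal Kan complex} if all the morphisms $\{\Delta^n, X\} \to \{\Lambda^n_k, X\}$ are epimorphisms.

Let $D^{n+1}$ be obtained from $\Delta^n \times \Delta^1$ by collapsing $\partial \Delta^n \times \Delta^1$ onto $\partial \Delta^n$, and let $j_0, j_1 : \Delta^n \to D^{n+1}$ be its two ends. Then $(\partial_n, j_0)$ is a square $\partial_n \to j_1$, and a homotopy lift of a square $\partial_n \to g$ is the same thing as an extension of it to a square $j_1 \to g$.

\begin{dfn}[Low]
\label{dfn:Kan.we}
A morphism $f : X \to Y$ in $\sS$ is a \textbf{Kan weak equivalence} if $\Ex^\infty X$ and $\Ex^\infty Y$ are internal Kan complexes and the induced morphism
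\[
\{j_1, \Ex^\infty f\} \to \{\partial_n, \Ex^\infty f\}
\]
is an epimorphism for all $n \ge 0$.
\end{dfn}

\begin{remark}
\label{rem:geometric}
The definition involves only finite limits, colimits and epimorphisms, so inverse image functors preserve Kan weak equivalences. In a presheaf topos all of these are computed componentwise. Hence, by Lemma~\ref{lem:classical} and Theorem~\ref{thm:Kan}, the Kan weak equivalences there are the componentwise weak homotopy equivalences.
\end{remark}

Let $(\cC, J)$ be a small site and let $f$ be a morphism of simplicial presheaves on $\cC$. We say that a square $u \to f(C)$ has some property \textbf{locally} if its restriction $u \to f(C')$ has that property for all $C' \to C$ in some covering sieve on $C$. Recall that a family of morphisms of presheaves with common codomain becomes jointly epimorphic after sheafification if and only if each section of the codomain is locally in the image of some member of the family \citep[Ch.~III, \S 7]{MLM}.

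\begin{dfn}
A morphism $f$ of simplicial presheaves is a \textbf{local weak equivalence} if its sheafification is a Kan weak equivalence in $\Sh(\cC, J)$.
\end{dfn}

\begin{lem}
\label{lem:site}
A morphism $f$ of simplicial presheaves is a local weak equivalence if and only if, for all $n$ and $C$, every square $\partial_n \to \Ex^\infty f(C)$ locally has a homotopy lift.
\end{lem}
\begin{proof}
For presheaves, $\Ex^\infty$ and $\{u, -\}$ are computed componentwise. Sheafification is an inverse image functor, so it commutes with both, and it sends presheaves of Kan complexes to internal Kan complexes. The first condition in Definition~\ref{dfn:Kan.we} is therefore automatic. The second is the stated one, by the description of epimorphisms just recalled.
\end{proof}

This agrees with the definition by sheaves of homotopy groups \citep[Theorem~6.15]{DI:2004}, but we will have no need of that comparison.

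\section{Finite approximation}

Let $u : A \to B$ be a finite arrow. Its mapping cylinder $M = (A \times \Delta^1) \amalg_{A \times \{0\}} B$ is finite, and $u$ factors as
\[
A \overset{i}{\hookrightarrow} M \xrightarrow{p} B,
\]
where $i$ is the inclusion of $A \times \{1\}$ and $p$ is a weak homotopy equivalence. We identify $A$ with its image under $i$.

The next lemma is the heart of the matter. Note that it concerns ordinary simplicial sets and makes no assumption on $f$.

\begin{lem}
\label{lem:key}
Let $u$ be a finite arrow, let $f$ be a morphism of simplicial sets, and let $s : u \to f$ be a square. If the composite square
\[
i \xrightarrow{(\id, p)} u \xrightarrow{s} f \xrightarrow{\eta} \Ex^\infty f
\]
has a homotopy lift, then $s$ factors through an object of $\cK$.
\end{lem}
\begin{proof}
Let $L = (M \times \{0\}) \cup (A \times \Delta^1) \subseteq M \times \Delta^1$, and let
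\[
v : A \to L, \qquad e : M \to M \times \Delta^1
\]
be the inclusions at the end $1$. Then $e$ is a weak homotopy equivalence, and the inclusions $A \subseteq M$ and $L \subseteq M \times \Delta^1$ form a square $v \hookrightarrow e$. Let $r : L \to B$ be the composite
\[
L \hookrightarrow M \times \Delta^1 \to M \xrightarrow{p} B.
\]
The first of these morphisms is anodyne, so $r$ is a weak homotopy equivalence. Since $r v = p i = u$, we have a square $\rho = (\id, r) : v \to u$.

For each $m \ge 0$, form the following pushout in $[\mathbf{2}, \sSet]$:
\begin{equation}
\label{eq:pushout}
\begin{tikzcd}
\sd^m v \arrow[hookrightarrow]{r} \arrow{d}[swap]{\rho \circ \lambda^m_v} &
\sd^m e \arrow{d} \\
u \arrow{r} &
w_m
\end{tikzcd}
\end{equation}
The arrow $w_m$ is finite. Both components of the top square are monomorphisms, and both components of the left square are weak homotopy equivalences. By left properness, both components of $\sd^m e \to w_m$ are weak homotopy equivalences. But $\sd^m e$ is itself a weak homotopy equivalence, so the same is true of $w_m$. Thus $w_m$ is (isomorphic to) an object of $\cK$.

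Write $s = (a, b)$ and let $(l, h)$ be the given homotopy lift. The homotopy $h$ ends at $\Ex^\infty f \circ l$, so $(l, h)$ is a square $e \to \Ex^\infty f$. Moreover $l i = \eta a$, and $h|_L = \eta b r$ because $h$ starts at $\eta b p$ and is relative to $A$. In other words, $(l, h)$ restricts on $v$ to $\eta \circ s \circ \rho$. As $e$ is finite, $(l, h)$ lands in $\Ex^m f$ for some $m$. Its transpose is a square $\sd^m e \to f$ that restricts on $\sd^m v$ to $s \circ \rho \circ \lambda^m_v$. By the universal property of \eqref{eq:pushout}, $s$ factors through $u \to w_m$.
\end{proof}

\begin{lem}[Dugger--Isaksen]
\label{lem:cells}
Let $g : X \to Y$ be a morphism of presheaves of Kan complexes on a small site, and suppose that every square $\partial_n \to g(C)$ locally has a homotopy lift. Then so does every square $(a, b) : i \to g(C)$, where $i : A \hookrightarrow B$ is any monomorphism of finite simplicial sets.
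\end{lem}
\begin{proof}
We use induction on the number of non-degenerate simplices of $B$ that are not in $A$. If there are none, the claim is trivial. Otherwise, write $B = B' \amalg_{\partial \Delta^n} \Delta^n$ with $A \subseteq B'$. By the local character of covering sieves, we are free to restrict along a covering sieve finitely many times.

By induction, we may thus assume given $l' : B' \to X(C)$ extending $a$, and a homotopy relative to $A$ from $b|_{B'}$ to $g l'$. Since $Y(C)$ is a Kan complex, this extends to a homotopy relative to $A$ from $b$ to some $b' : B \to Y(C)$ with $b'|_{B'} = g l'$. Now apply the hypothesis to the square $\partial_n \to g(C)$ obtained by restricting $(l', b')$ to the remaining cell. After a further restriction, we obtain an extension $l : B \to X(C)$ of $l'$ and a homotopy relative to $B'$ from $b'$ to $g l$. Homotopy relative to $A$ is transitive for morphisms into a Kan complex, so $b$ is homotopic to $g l$ relative to $A$.
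\end{proof}

\begin{prop}
\label{prop:factor}
Let $f$ be a local weak equivalence of simplicial presheaves on a small site and let $u$ be a finite arrow. Then every square $u \to f(C)$ locally factors through an object of $\cK$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:site}, we may apply Lemma~\ref{lem:cells} to $\Ex^\infty f$. Hence the composite $i \to u \to f(C) \to \Ex^\infty f(C)$ has a homotopy lift after restriction along each $C' \to C$ in some covering sieve. Apply Lemma~\ref{lem:key} to each of the squares $u \to f(C')$.
\end{proof}

\section{The classifying topos}

What remains is formal. We take morphisms of geometric morphisms to be natural transformations of inverse image functors, and we need two textbook results.

\begin{thm}
\label{thm:topos}
Let $(\cD, J)$ be a small site and let $\cS$ be a Grothendieck topos.
\begin{enumerate}[(i)]
\item \textup{(Diaconescu's theorem.)} Suppose $\cD$ has finite limits. Composing inverse image functors with the sheafified Yoneda embedding gives an equivalence between the category of geometric morphisms $\cS \to \Sh(\cD, J)$ and the category of functors $\cD \to \cS$ that preserve finite limits and send covering sieves to jointly epimorphic families.
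\item \textup{(The comparison lemma.)} Let $\cD' \subseteq \cD$ be a full subcategory such that, for every object $D$ of $\cD$, the morphisms to $D$ from objects of $\cD'$ generate a covering sieve. Then restriction is an equivalence $\Sh(\cD, J) \to \Sh(\cD', J')$, where the $J'$-covering sieves are the restrictions to $\cD'$ of the $J$-covering sieves on objects of $\cD'$.
\end{enumerate}
\end{thm}
\begin{proof} \openproof
For (i), see \citep[Ch.~VII, \S 9]{MLM}; for (ii), see Theorem~C2.2.3 in \citep{Johnstone:2002}.
\end{proof}

The inclusion $\cK \hookrightarrow [\mathbf{2}, \sSet]$ may be regarded as a morphism $U$ of simplicial objects in the topos $[\cK, \Set]$. Its component at an object $w$ of $\cK$ is $w$ itself.

\begin{lem}
\label{lem:classify}
Let $\cS$ be a Grothendieck topos. The functor $c \mapsto c^* U$ is an equivalence from the category of geometric morphisms $\cS \to [\cK, \Set]$ to the full subcategory of $[\mathbf{2}, \sS]$ spanned by the morphisms $f$ with the following property:
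\begin{itemize}
\item[$(\ast)$] For each $u$ in $\cF$, the morphisms $\{w, f\} \to \{u, f\}$ induced by the squares $u \to w$ with $w$ in $\cK$ are jointly epimorphic.
\end{itemize}
\end{lem}
\begin{proof}
The category $\cF$ has finite colimits, and $f \mapsto \{-, f\}$ is an equivalence from $[\mathbf{2}, \sS]$ to the category of finite-limit-preserving functors $\cF^\op \to \cS$, with inverse given by restriction to the representable objects of the presheaf category $[\mathbf{2}, \sSet]$. For $\cS = \Set$, this is Gabriel--Ulmer duality \citep[Theorem~1.46]{AR:1994}, and the general case follows by applying the functors $\cS(T, -)$.

A sieve on $u$ in $\cF^\op$ is a set of squares with domain $u$ that is closed under postcomposition. Declare it to be covering if it contains every square $u \to w$ with $w$ in $\cK$. This defines a Grothendieck topology $J$. Indeed, maximal sieves and pullbacks of covering sieves clearly cover. If the pullback of a sieve $R$ along each member of some covering sieve on $u$ is covering, then its pullback along any $\varphi : u \to w$ with $w$ in $\cK$ contains $\id_w$; so $\varphi \in R$, and $R$ covers.

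The only covering sieve on an object of $\cK$ is the maximal one. Hence restriction is an equivalence $\Sh(\cF^\op, J) \to [\cK, \Set]$, by the comparison lemma, and sheafification does not change the values of a presheaf at objects of $\cK$. Under this equivalence, the sheafification of the presheaf represented by $u$ therefore corresponds to $w \mapsto \Hom(u, w)$, which is $\{u, U\}$. By Diaconescu's theorem, the functor
\[
c \mapsto c^* \{-, U\} \cong \{-, c^* U\}
\]
is an equivalence onto the finite-limit-preserving functors $\cF^\op \to \cS$ that send covering sieves to jointly epimorphic families. For a functor $\{-, f\}$, this last condition is $(\ast)$.
\end{proof}

We can now prove the main theorem.

\begin{thm}[Low]
\label{thm:main}
Let $\cS$ be a Grothendieck topos. A morphism in $\sS$ is a Kan weak equivalence if and only if it is isomorphic to $c^* U$ for some geometric morphism $c : \cS \to [\cK, \Set]$. Moreover, $c \mapsto c^* U$ is an equivalence from the category of such geometric morphisms to the full subcategory of $[\mathbf{2}, \sS]$ spanned by the Kan weak equivalences.
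\end{thm}
\begin{proof}
The components of $U$ are weak homotopy equivalences. By Remark~\ref{rem:geometric}, $U$ is a Kan weak equivalence, and hence so is every $c^* U$.

Conversely, let $f$ be a Kan weak equivalence in $\cS = \Sh(\cC, J)$. As a morphism of simplicial presheaves, $f$ is a local weak equivalence. The sections of $\{u, f\}$ over $C$ are the squares $u \to f(C)$, so Proposition~\ref{prop:factor} says precisely that $f$ satisfies $(\ast)$. Both claims now follow from Lemma~\ref{lem:classify}.
\end{proof}

\begin{cor}[Raptis--Rosick\'y]
\label{cor:RR}
The full subcategory $\cW \subseteq [\mathbf{2}, \sSet]$ of weak homotopy equivalences is finitely accessible, and its finitely presentable objects are, up to isomorphism, the objects of $\cK$.
\end{cor}
\begin{proof}
Take $\cS = \Set$ in Theorem~\ref{thm:main}. The category of points of $[\cK, \Set]$ is $\mathrm{Ind}(\cK)$, an object $w$ of $\cK$ corresponding to evaluation at $w$. Thus the inclusion $\cK \hookrightarrow \cW$ extends to an equivalence $\mathrm{Ind}(\cK) \simeq \cW$. The finitely presentable objects of $\mathrm{Ind}(\cK)$ are the retracts of objects of $\cK$, and a retract of a finite weak homotopy equivalence is again one.
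\end{proof}

\begin{remark}
Low defines his topos $\mathcal{B}_{\mathrm{whe}}$ as the category of set-valued functors on the finitely presentable objects of $\cW$, and he calls the inverse images of its tautological morphism \emph{internal weak homotopy equivalences}. By Corollary~\ref{cor:RR}, $\mathcal{B}_{\mathrm{whe}}$ is $[\cK, \Set]$ and that morphism is $U$. So Theorem~\ref{thm:main} contains Theorem~3.16 of \citep{Low:2014} exactly as it is stated there.
\end{remark}

\section{Consequences for local homotopy theory}

In this section, $f : X \to Y$ is a morphism of simplicial presheaves on a small site $(\cC, J)$.

\begin{cor}
\label{cor:criterion}
The morphism $f$ is a local weak equivalence if and only if every square $u \to f(C)$ with $u$ finite locally factors through an object of $\cK$.
\end{cor}
\begin{proof}
The condition says that the sheafification of $f$ satisfies $(\ast)$. Apply Lemma~\ref{lem:classify} and Theorem~\ref{thm:main}.
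\end{proof}

\begin{remark}
The square $u \to w_m$ in \eqref{eq:pushout} depends only on $u$ and $m$, and these are the only squares needed in Proposition~\ref{prop:factor}. The Kan weak equivalences are therefore axiomatised by one explicit geometric sequent for each $u$ in the countable category $\cF$: every square $u \to f$ extends along $u \to w_m$ for some $m$.
\end{remark}

We say that $f$ has the \textbf{local lifting property} with respect to an arrow $i$ if every square $i \to f(C)$ locally has a diagonal filler. The class of such arrows $i$ is closed under pushout and composition. A \textbf{local Kan fibration} is a morphism having the local lifting property with respect to all horn inclusions. The following result is Proposition~7.2 in \citep{DI:2004} and is the principal application in \citep{Low:2014}.

\begin{thm}
\label{thm:trivial}
The following are equivalent:
\begin{enumerate}[(i)]
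\item $f$ has the local lifting property with respect to every $\partial_n$.
\item $f$ is a local Kan fibration and a local weak equivalence.
\end{enumerate}
\end{thm}
\begin{proof}
(i) $\Rightarrow$ (ii). Attaching one cell at a time, we see that $f$ has the local lifting property with respect to all monomorphisms of finite simplicial sets. In particular, it is a local Kan fibration. Let $(a, b) : u \to f(C)$ be a square with $u$ finite, and let $u = p i$ be the mapping cylinder factorisation. Locally, the square $(a, b p) : i \to f(C)$ has a diagonal filler $l$, and then $(a, b)$ is the composite of $(i, \id) : u \to p$ and $(l, b) : p \to f(C)$. Since $p$ is a finite weak homotopy equivalence, Corollary~\ref{cor:criterion} applies.

\bigskip\noindent
(ii) $\Rightarrow$ (i). Consider a square $\partial_n \to f(C)$. By Proposition~\ref{prop:factor}, we may assume that it factors as $\partial_n \to w \to f(C)$, where $w : P \to Q$ is in $\cK$. Define finite simplicial sets $P = P_0 \subseteq P_1 \subseteq \cdots$ over $Q$ by letting $P_{m+1}$ be the result of attaching to $P_m$ a filler for each of the finitely many squares from a horn inclusion of dimension at most $m + 1$ to $P_m \to Q$. The morphism $\bigcup_m P_m \to Q$ is a Kan fibration, and it is a weak homotopy equivalence because $w$ is one. Hence there is a morphism $\Delta^n \to \bigcup_m P_m$ over $Q$ extending $\partial \Delta^n \to P$, and it lands in some $P_m$.

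The inclusion $P \hookrightarrow P_m$ is a finite composite of pushouts of horn inclusions. So, locally, $P \to X(C)$ extends to a morphism $P_m \to X(C)$ lifting $P_m \to Q \to Y(C)$. The composite $\Delta^n \to P_m \to X(C)$ is the required diagonal filler.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem[Ad\'amek and Rosick\'y(1994)]{AR:1994}
J.~Ad\'amek and J.~Rosick\'y.
\emph{Locally presentable and accessible categories}.
London Math. Soc. Lecture Note Series 189. Cambridge University Press, 1994.

\bibitem[Barnea and Schlank(2015)]{BS:2015}
I.~Barnea and T.~M. Schlank.
Model structures on ind-categories and the accessibility rank of weak equivalences.
\emph{Homology Homotopy Appl.} 17 (2015). arXiv:1407.1817.

\bibitem[Beke(2000)]{Beke:2000}
T.~Beke.
Sheafifiable homotopy model categories.
\emph{Math. Proc. Cambridge Philos. Soc.} 129 (2000), 447--475.

\bibitem[Beke(2004)]{Beke:2004}
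T.~Beke.
Theories of presheaf type.
\emph{J. Symbolic Logic} 69 (2004), 923--934.

\bibitem[Cisinski(2019)]{Cisinski:2019}
D.-C. Cisinski.
\emph{Higher categories and homotopical algebra}.
Cambridge University Press, 2019.

\bibitem[Dugger and Isaksen(2004)]{DI:2004}
D.~Dugger and D.~C. Isaksen.
Weak equivalences of simplicial presheaves.
\emph{Contemp. Math.} 346 (2004), 97--113. arXiv:math/0205025.

\bibitem[Goerss and Jardine(1999)]{GJ}
P.~G. Goerss and J.~F. Jardine.
\emph{Simplicial homotopy theory}.
Progress in Mathematics 174. Birkh\"auser, 1999.

\bibitem[Jardine(1987)]{Jardine:1987}
J.~F. Jardine.
Simplicial presheaves.
\emph{J. Pure Appl. Algebra} 47 (1987), 35--87.

\bibitem[Johnstone(2002)]{Johnstone:2002}
P.~T. Johnstone.
\emph{Sketches of an elephant: a topos theory compendium}, vol.~2.
Oxford University Press, 2002.

\bibitem[Kan(1957)]{Kan:1957}
D.~M. Kan.
On c.s.s.\ complexes.
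\emph{Amer. J. Math.} 79 (1957), 449--476.

\bibitem[Low(2014)]{Low:2014}
Z.~L. Low.
Internal and local homotopy theory.
2014. arXiv:1404.7788.

\bibitem[Mac~Lane and Moerdijk(1992)]{MLM}
S.~Mac~Lane and I.~Moerdijk.
\emph{Sheaves in geometry and logic}.
Springer, 1992.

\bibitem[Raptis and Rosick\'y(2015)]{RR:2015}
G.~Raptis and J.~Rosick\'y.
The accessibility rank of weak equivalences.
\emph{Theory Appl. Categ.} 30 (2015), 687--703. arXiv:1403.3042.

\end{thebibliography}

\end{document}
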